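\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{From the exceptional $c=21/22$ minimal model to the supersymmetric Gross-Neveu-Yukawa fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study all the relevant singlet deformations of the $(E_6,A_{10})$ minimal model, the unitary one of the two candidates that Nakayama and Kikuchi found for the non-supersymmetric Gross-Neveu-Yukawa fixed point in two dimensions. We couple the model to gravity and solve it exactly on the sphere with both singlet couplings turned on. We find a free Majorana phase and a gapped phase, separated by a first-order line on one side and by a line of supersymmetric (i.e.\ tricritical Ising) transitions on the other. Assuming the standard correspondence between large surfaces and the infrared limit in flat space, the model therefore flows to the supersymmetric fixed point. This flow had been rejected on the basis of the double braiding relation. If we further assume that the anomalous dimension of the scalar stays positive between four and two dimensions, the fermionic $(E_6,A_{10})$ model, rather than the currently favored $(11,4)$ model, is the only candidate left.
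\end{abstract}

\newpage

\section{Introduction}
Topological defect lines tell us which renormalization group flows are forbidden, but they cannot tell us that an allowed flow takes place. For that we need a dynamical calculation. Among the minimal models, the exceptional ones are the hardest in this respect, since they have no small parameter and only special deformations are known to be integrable.

The difference matters for the non-supersymmetric fixed point of the Gross-Neveu-Yukawa model with one two-component Majorana fermion, found in $4-\ep$ dimensions in \cite{FGKT}. Nakayama and Kikuchi \cite{NK} required its two-dimensional limit to flow to the supersymmetric fixed point, and anomaly matching left them with the fermionic $(11,4)$ and $(E_6,A_{10})$ minimal models. The flow from the first was known \cite{DDT} and has since been placed in an infinite family \cite{TN}. The flow from the second was left open, and it was disfavored because it violates the double braiding relation. The selection rules of \cite{BCM} allow it but do not decide it. Kikuchi \cite{K24} then argued that the $(E_6,A_{10})$ model flows to the Ising model, in agreement with the integrable $E_8$ coset flow \cite{Rav}, and concluded in favor of the $(11,4)$ model. The integrable flow, however, is only one direction in a plane of singlet couplings.

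In this paper, we solve the whole plane on fluctuating surfaces. The starting point is that the $E_6$ diagram is the $A_3$ diagram with one extra node attached to each node. Such extra nodes were interpreted as vacancies in the work of Nienhuis, Guo and Bl\"ote on the tricritical $O(n)$ model \cite{GNB,NGB}. We use this decomposition in Kostov's $ADE$ matrix model \cite{Kos1,Kos2}, and reduce the singlet sector to a Riemann-Hilbert problem whose monodromy is the Coxeter group $F_4$. Its solution is the polynomial equation of state \eqref{eos}. The use of Frobenius manifolds for such equations follows \cite{Dub2,BDM}, and the analysis of the singularities is in the spirit of \cite{BK}.

We find that every deformation ends in a free Majorana phase, in a gapped phase, on a first-order line, or on a line governed by the supersymmetric fixed point, and we locate both lines exactly. This is the phase diagram of a tricritical Gross-Neveu-Yukawa model. Two further steps rest on assumptions that we do not prove. To carry the phase diagram to flat space, we assume the usual relation between large surfaces and infrared fixed points. To single out the $(E_6,A_{10})$ model as the continuation of the $\ep$ expansion, we assume that the anomalous dimension of the scalar does not change sign.

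The paper proceeds as follows. In section 2, we recall the candidates. In section 3, we set up the loop equations, and in section 4 we solve them. In section 5, we go through the four kinds of flows and return to the choice of the candidate. Section 6 contains discussions. In Appendix A, we locate the branch points. In Appendix B, we construct the supersymmetric line by an independent method, which works for general $n$.

\section{Gross-Neveu-Yukawa model and its candidates}
The model has a real scalar $\phi$ and a Majorana fermion $\psi$ with the interactions $\phi\bar\psi\psi$ and $\phi^4$. It is invariant under a chiral $\mathbb{Z}_2$ that flips $\phi$ and $\bar\psi\psi$. In $4-\ep$ dimensions it has two fixed points with non-zero Yukawa coupling. One is supersymmetric, and in two dimensions it becomes the fermionic $(5,4)$ minimal model with $c=\frac7{10}$. The other has two relevant singlet operators and flows to the first.

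It was found in \cite{NK} that four fermionic minimal models have a chiral $\mathbb{Z}_2$ symmetry and exactly two relevant singlet operators. We list them with the dimension of their lowest $\mathbb{Z}_2$ odd scalar, which is to be identified with $\phi$:
\begin{equation}
\begin{array}{c|cccc}
 &(9,4)&(E_6,A_6)&(11,4)&(E_6,A_{10})\\ \hline
\Delta_\phi&-\frac13&-\frac17&-\frac5{11}&\frac1{11}
\end{array}\ . \label{four}
\end{equation}
Only the last two have the same anomaly as the $(5,4)$ model.

The $(E_6,A_{10})$ model has $c=\frac{21}{22}$. Its relevant singlet operators are
\begin{equation}
|\ep_{\frac1{11}}|^2\sim\phi^2\ ,\qquad |\ep_{\frac6{11}}|^2\sim\phi^4\ ,
\end{equation}
where the subscript is the conformal weight. They are the only spinless primaries with these weights. In the bosonic model they commute with the $\mathbb{Z}_2$ line $\eta$ and with the Kramers-Wannier line $N$. The deformation therefore commutes with fermionization, and we may work with the bosonic model. The Ising model then stands for the free Majorana fermion and the tricritical Ising model for the supersymmetric fixed point. A gapped phase must break the anomalous chiral $\mathbb{Z}_2$ spontaneously.

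\section{Height model and loop equations on fluctuating surfaces}
We review the matrix model of \cite{Kos1,Kos2} and specialize it to the singlet sector. We refer to \cite{KPZ,DGZ} for the scaling relations in two-dimensional gravity.

\underline{Height model}

We label the nodes of the $E_6$ diagram by $(a,i)$ with $a=1,2,3$ and $i=1,2$:
\[
\begin{array}{ccccccccc}
&&&&(2,2)&&&&\\
&&&&|&&&&\\
(1,2)&-&(1,1)&-&(2,1)&-&(3,1)&-&(3,2)
\end{array}
\]
The nodes $(a,1)$ form the $A_3$ diagram, and we call the nodes $(a,2)$ vacancies. The height model on a random lattice is generated by an integral with one set of positive eigenvalues $y_{\alpha k}$ for each node $\alpha$:
\begin{equation}
\int \prod_{\alpha,k}dy_{\alpha k}\,e^{-\beta V_\alpha(y_{\alpha k})}\,
\frac{\prod_\alpha\prod_{k<l}(y_{\alpha k}-y_{\alpha l})^2}{\prod_{\langle\alpha\alpha'\rangle}\prod_{k,l}(y_{\alpha k}+y_{\alpha' l})}\ .
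\end{equation}
Let $(\psi_a)=(1,\sqrt2,1)$ be the Perron-Frobenius vector of $A_3$, with eigenvalue $n=\sqrt2$. At the node $(a,i)$ we take the number of eigenvalues to be $\psi_aN_i$ and the potential to be $\psi_aV_i$. The planar densities are then $\psi_a\rho_i(y)$, with lower edges at $y=M_i$, and the six saddle point equations reduce to two.

We form the resolvents $\int dy\,\rho_i(y)/(x+y)$ and subtract the polynomial solution of the saddle point equations. In the scaling limit, the remainder $w_i(x)$ is analytic off $(-\infty,-M_i]$, is bounded at $x=-M_i$, and obeys
\begin{equation}
w_i(x+i0)+w_i(x-i0)+\sum_jA_{ij}w_j(-x)=0\quad(x<-M_i)\ ,\qquad
A=\begin{pmatrix}n&1\\1&0\end{pmatrix}. \label{loop}
\end{equation}
This describes an $O(n)$ loop model with vacancies. The eigenvalues of $A$ are $\kappa$ and $-1/\kappa$, where $\kappa-1/\kappa=n$, and the eigenvectors are $e_+=(1,1/\kappa)$ and $e_-=(1,-\kappa)$. For $n=\sqrt2$ we have $\kappa=2\cos\frac\pi{12}$ and $1/\kappa=2\cos\frac{5\pi}{12}$.

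\underline{Couplings}

A power $x^se_\pm$ solves \eqref{loop} when $-2\cos\pi s$ is the eigenvalue of $e_\pm$. A critical resolvent $x^s$ describes matter with $c=1-6(1-s)^2/s$, so the $(E_6,A_{10})$ model has $s=\frac{11}{12}$. At large $x$ we thus have
\begin{align}
w={}&e_+\left(b_0\,x^{\frac{11}{12}}+b_1\,\mu\,x^{-\frac{11}{12}}+b_2\,\partial_\mu\mathcal{F}\,x^{-\frac{13}{12}}+\cdots\right)\cr
&+e_-\left(b_3\,t\,x^{\frac5{12}}+b_4\,g\,x^{-\frac5{12}}+\cdots\right). \label{asym}
\end{align}
Here $\mu$ is the cosmological constant, $\mathcal{F}$ is the sphere partition function, and the $b$'s are non-zero constants that fix normalizations.

In this theory, the coupling of an operator with weight $h=(j^2-1)/528$ scales as $\mu^{(23-j)/22}$. From \eqref{asym} we read $t\sim\mu^{3/11}$ and $g\sim\mu^{8/11}$, i.e.\ $j=17$ and $j=7$. Hence $t$ is the coupling of $|\ep_{\frac6{11}}|^2$ and $g$ is that of $|\ep_{\frac1{11}}|^2$. Besides rescalings, the only analytic redefinition compatible with scaling is a shift of $\mu$ by a multiple of $tg$, which has no effect on the phases.

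\underline{Reading off the infrared theory}

The physical solution is the one that approaches the undeformed theory as $\mu\to+\infty$. The height model has positive weights, so large surfaces are governed by the first singularity $\mu_c(t,g)$ that we meet on lowering $\mu$ along the real axis. The number $-\mu_c$ is the free energy per unit area. The singularity has the form
\begin{equation}
\partial_\mu^2\mathcal{F}\sim(\mu-\mu_c)^{-\gamma}\ ,
\end{equation}
and $\gamma=-1/m$ for unitary matter with $c=1-\frac6{m(m+1)}$. Thus $\gamma=-\frac12$, $-\frac13$, $-\frac14$ correspond to $c=0$, $\frac12$, $\frac7{10}$.

We have a second diagnostic. If $M_1\to0$ while $M_2$ stays positive, $w_2$ is analytic near $x=0$ and \eqref{loop} reduces there to the loop equation of the $A_3$ model. That model has a dense critical point, the Ising model, with $w_1\sim x^{3/4}$ and $\mu-\mu_c\propto M_1^{3/2}$. It also has a dilute one, the tricritical Ising model, with $w_1\sim x^{5/4}$ and $\mu-\mu_c\propto M_1^2$ \cite{Kos1,Kos3}.

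\section{Solving the loop equations}
We claim that $\partial_\mu^2\mathcal{F}$ is proportional to the function $u(\mu,t,g)$ determined by
\begin{equation}
\boxed{\ \begin{aligned}
g&=\tfrac12v^2+u^4v+t\left(uv+\tfrac15u^5\right),\\
\mu&=\tfrac2{11}u^{11}+2u^3v^2+t\left(\tfrac12v^2+u^4v\right),
\end{aligned}\ } \label{eos}
\end{equation}
on the branch where $u\to+\infty$ and $v/u^4\to0$ as $\mu\to+\infty$. It suffices to derive this at large $\mu$, where $M_1/M_2$ is close to one. The rest follows by analytic continuation in $\mu$.

\underline{The group $F_4$}

Take four vectors $\alpha_i,\alpha_i'$ with
\begin{equation}
(\alpha_i,\alpha_j)=(\alpha'_i,\alpha'_j)=2\delta_{ij}\ ,\qquad(\alpha_i,\alpha'_j)=-A_{ij}\ .
\end{equation}
They form the chain $\alpha_2,\alpha_1',\alpha_1,\alpha_2'$ with bonds $1,\sqrt2,1$, so their reflections generate the Coxeter group $F_4$. Let $\iota$ be the isometry that exchanges $\alpha_i$ and $\alpha_i'$. The loop equation says that
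\begin{equation}
\lambda(x)=\sum_i\left(w_i(x)\alpha_i-w_i(-x)\alpha_i'\right) \label{lam}
\end{equation}
is reflected in $\alpha_i$ when continued around $x=-M_i$, and in $\alpha_i'$ around $x=M_i$.

We use the following published facts \cite{SYS,Dub1,Dub2,Zub}. The invariant polynomials of $F_4$ have distinguished generators $x,v,z,u$ of degrees $12,8,6,2$, unique up to scale, in which the Frobenius structure of the orbit space has the prepotential\footnote{This is $216$ times eq.~(1.6) of \cite{Zub}, with $(t_0,t_4,t_6,t_{10})=(\frac{x}{6\sqrt6},\frac v6,\frac z{\sqrt6},u)$.}
\begin{align}
F&=\tfrac12x^2u+xvz+\tfrac12z^4u+vz^2u^3+\tfrac17z^2u^7+f(u,v)\ ,\cr
f&=\tfrac16v^3u+\tfrac1{10}v^2u^5+\tfrac1{858}u^{13}\ . \label{prep}
\end{align}
Set $c_{ab}^{\ c}=\eta^{cd}\partial_a\partial_b\partial_dF$, where $\eta$ pairs $x$ with $u$ and $v$ with $z$. The point $\Lambda$ of the reflection representation, regarded as a multivalued function of its invariants, satisfies the Gauss-Manin equations
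\begin{equation}
\partial_a\partial_b\Lambda=c_{ab}^{\ c}\,\partial_c\partial_x\Lambda\ . \label{GM}
\end{equation}
It is branched where multiplication by $E=x\partial_x+\frac23v\partial_v+\frac12z\partial_z+\frac16u\partial_u$ is not invertible in the algebra $\partial_a\cdot\partial_b=c_{ab}^{\ c}\partial_c$.

\underline{An auxiliary solution}

Write $x=M\cosh\vartheta$ and $\ell(x)\propto e_+\cosh(\vartheta/12)$. This obeys \eqref{loop} with $A\to-A$ and $M_1=M_2=M$, so
\begin{equation}
\Lambda(x)=\sum_i\left(\ell_i(x)\alpha_i+\ell_i(-x)\alpha'_i\right) \label{Lam}
\end{equation}
has the same monodromy as $\lambda$. Its invariants are entire functions of $x$, and $\Lambda$ grows as $x^{1/12}$. Those of degree $2,6,8$ are therefore constant, and that of degree $12$ is linear in $x$ and not constant.

The map $\iota$ multiplies each generator by a sign and preserves $F$ up to sign. Since $\Lambda(-x)=\iota\Lambda(x)$, the generator of degree $12$ is odd, and we can normalize $\ell$ so that it equals the spectral parameter $x$. The generator $u\propto(\Lambda,\Lambda)$ is even, and then \eqref{prep} shows that $v$ is even and $z$ is odd. Thus $\Lambda(x)$ is the inverse image of a line with $z=0$ and fixed $u>0$ and $v$. We will see in a moment that this line has $v=0$.

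Now vary $u$ and $v$ slightly at $z=0$. The branch point $x=-M$ carries two commuting reflections and splits into two points $-M_1$ and $-M_2$, and likewise at $x=M$. The symmetry under $\iota$ persists. So \eqref{Lam} continues to hold, with a function $\ell(x;u,v)$ that obeys \eqref{loop} with $A\to-A$. Appendix A gives $M_1$ and $M_2$ and shows that they are good local coordinates in place of $u$ and $v$.

\underline{Expansion at infinity}

The point $\Lambda$ at $u=v=z=0$, $x\neq0$ lies on no mirror. By the implicit function theorem and homogeneity, $\Lambda$ is a series in $x^{-j/12}$, $j\ge-1$, whose coefficients are polynomials of degree $j+1$ in $u,v,z$. The monodromy selects the allowed powers. At $z=0$ we obtain
\begin{align}
\ell&=e_+\left(a_0x^{\frac1{12}}+a_1u\,x^{-\frac1{12}}+h_{23}x^{-\frac{23}{12}}+\cdots\right)+e_-\left(h_7x^{-\frac7{12}}+h_{17}x^{-\frac{17}{12}}+\cdots\right),\cr
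\partial_z\ell&=a_5\,e_-x^{-\frac5{12}}+k\,u^3e_+x^{-\frac{11}{12}}+O(x^{-\frac{13}{12}})\ , \label{exp}
\end{align}
where $h_j(u,v)$ has degree $j+1$. Here $\partial_z\ell_i$ denotes the coefficient of $\alpha_i$ in $\partial_z\Lambda$. It obeys \eqref{loop} itself, because $z$ is odd.

At $z=0$, the equations \eqref{GM} include
\begin{align}
\partial_u\partial_z\ell&=(2u^6+6u^2v)\,\partial_x\partial_v\ell\ , \label{GM1}\\
\partial_a\partial_b\ell&=f_{abu}\,\partial_x^2\ell+f_{abv}\,\partial_x\partial_z\ell\qquad(a,b\in\{u,v\})\ , \label{GM2}
\end{align}
where subscripts on $f$ are derivatives. The right-hand side of \eqref{GM1} is $O(x^{-19/12})$, so $k=0$. Comparing powers in \eqref{GM2} then gives the second derivatives of the $h_j$, and homogeneity fixes the rest:
\begin{equation}
h_7=a_7v\ ,\qquad h_{17}=-\tfrac5{12}a_5f_v\ ,\qquad h_{23}=-\tfrac{11}{144}a_0f_u\ . \label{hs}
\end{equation}
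The constants $a_0,a_1,a_5,a_7$ are non-zero because the four derivatives of $\Lambda$ are linearly independent at $u=v=z=0$. In particular our starting solution, which has no $e_-$ component, has $v=0$.

\underline{The resolvent}

Define $w$ by
\begin{equation}
\partial_xw=(\partial_u+t\,\partial_v)\,\ell\ , \label{wdef}
\end{equation}
with no constant term at infinity. The right-hand side has at worst inverse square roots at the edges, so $w$ is bounded there. The $x$ derivative of \eqref{loop} holds, and the expansion at infinity shows that the constants of integration in \eqref{loop} vanish. From \eqref{exp} and \eqref{hs},
\begin{align}
w={}&e_+\left(\tfrac{12}{11}a_1x^{\frac{11}{12}}+\tfrac1{12}a_0(f_{uu}+tf_{uv})x^{-\frac{11}{12}}+\cdots\right)\cr
&+e_-\left(\tfrac{12}5a_7\,t\,x^{\frac5{12}}+a_5(f_{uv}+tf_{vv})x^{-\frac5{12}}+\cdots\right).
\end{align}
Comparison with \eqref{asym} gives $\mu=f_{uu}+tf_{uv}$ and $g=f_{uv}+tf_{vv}$, which is \eqref{eos}. At fixed $t$, \eqref{GM2} and \eqref{wdef} imply
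\begin{equation}
dw=\partial_x\ell\,d\mu+\partial_z\ell\,dg\ .
\end{equation}
The coefficient of $x^{-13/12}$ in $\partial_\mu w=\partial_x\ell$ is $-\frac1{12}a_1u\,e_+$, so $\partial_\mu^2\mathcal{F}\propto u$.

It remains to check that we have not missed a solution. Take any solution of \eqref{loop} with given $M_1,M_2$ that is bounded at the edges and is $O(x^{11/12})$, and form \eqref{lam}. The four products $(\lambda,\partial_a\Lambda)$ are single valued. They are regular at the branch points, where the component of $\lambda$ along the root vanishes as a square root and that of $\partial_a\Lambda$ diverges at most as its inverse. They are $O(x^{5/6})$, hence constant. For $a=u,v$ they are odd in $x$, hence zero. The two remaining constants determine $\lambda$. The space of solutions is thus two-dimensional, and \eqref{wdef} gives all those with $b_0\neq0$, up to normalization.

\section{Four kinds of flows}
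Define
\begin{equation}
g_*(t)=\begin{cases}\ \ \frac{63}{10}\left(\frac t4\right)^{8/3}&(t\ge0)\ ,\\[1mm]-\frac9{10}\left(-\frac t2\right)^{8/3}&(t\le0)\ .\end{cases} \label{gstar}
\end{equation}
Our main result is that for every $(t,g)\neq(0,0)$ the first singularity of \eqref{eos} is as follows.
\begin{center}
\begin{tabular}{c|c|c}
couplings&$\gamma$&matter on large surfaces\\ \hline
$g<g_*(t)$&$-\frac12$&gapped\\[1mm]
$g>g_*(t)$&$-\frac13$&free Majorana, $c=\frac12$\\[1mm]
$g=g_*(t),\ t>0$&$-\frac14$&supersymmetric fixed point, $c=\frac7{10}$\\[1mm]
$g=g_*(t),\ t<0$&$-\frac13$ and $-\frac12$&first-order transition
\end{tabular}
\end{center}
We first locate the singularity and then examine the cases one by one.

\underline{The physical region}

From \eqref{eos},
\begin{gather}
\mu_u=2u^{10}+6u^2v^2+4tu^3v\ ,\qquad g_v=u^4+v+tu\ ,\cr
\mu_v=g_u=4u^3v+t(u^4+v)\ ,
\end{gather}
and the Jacobian factorizes:
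\begin{equation}
\mu_ug_v-\mu_vg_u=(u^4-v)^2\,(2u^6+6u^2v+2tu^3-t^2)\ .
\end{equation}
Introduce $T=t/u^3$, $\nu=v/u^4$ and
\begin{gather}
G=\frac g{u^8}=\tfrac12\nu^2+\nu+T\left(\nu+\tfrac15\right),\qquad Q=\partial_\nu G=1+\nu+T\ ,\cr
P=2+6\nu+2T-T^2=6Q-(T+2)^2\ .
\end{gather}
At fixed $t$ and $g$,
\begin{equation}
\frac{d\mu}{du}=u^{10}\,(1-\nu)^2\,\frac PQ\ . \label{dmu}
\end{equation}
In the region $\nu<1$, $P>0$ we have $Q>0$ and $d\mu/du>0$, so $u(\mu)$ is analytic there. Since $Q>0$, the region maps one to one onto
\begin{equation}
-2<T<4\ ,\qquad G_-(T)<G<G_+(T)\ ,
\end{equation}
where the arcs $\nu=1$ and $P=0$ become
\begin{equation}
G_+=\tfrac32+\tfrac65T\ ,\qquad G_-=\tfrac1{360}\left(5T^4+40T^3-60T^2-128T-100\right).
\end{equation}
They meet at the corners $(T,G)=(4,\frac{63}{10})$ and $(-2,-\frac9{10})$.

As $u$ decreases from infinity, the point $(T,G)$ leaves the origin, which lies inside the region. It moves with the sign of $T$ and the ratio $G/|T|^{8/3}$ fixed. Now
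\begin{align}
8G_+-3TG_+'&=6(T+2)\ ,\cr
8G_--3TG_-'&=-\tfrac1{18}(T+2)^2(T^2-2T+10)\ . \label{trans}
\end{align}
So as $T$ goes from $0$ to either corner, $G_+/|T|^{8/3}$ decreases strictly from $+\infty$ and $G_-/|T|^{8/3}$ increases strictly from $-\infty$, and the two end at the same value. Each trajectory therefore meets the boundary exactly once, at some $u=u_c>0$. It meets the upper arc if $g>g_*(t)$, the lower arc if $g<g_*(t)$, and a corner if $g=g_*(t)$. This includes $t=0$. By \eqref{trans}, the crossing is transversal except at $T=-2$.

Below we write $u=u_c(1+\delta)$ and denote by $T_c$ the value of $T$ at the boundary.

\subsection{Gapped phase}
On the lower arc with $-2<T_c<4$, we have $\nu<1$ and $Q>0$, and $P$ has a simple zero in $\delta$. Hence $\mu-\mu_c\propto\delta^2$ and $\gamma=-\frac12$. This is pure gravity. By Appendix A, $M_1$ is still positive, so the $A_3$ loops are not critical.\footnote{At $T_c=1$ the sum $M_1+M_2$ vanishes, and the vacancy boundaries, which have weight one, become critical. This is a percolation transition. It is invisible in $\mu_c$, because $G_-$ is smooth there.}

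\subsection{Free Majorana phase}
On the upper arc with $-2<T_c<4$, we have $Q=T_c+2$ and $P=(4-T_c)(T_c+2)$. From \eqref{trans}, $G_+-G\simeq6(T_c+2)\delta$, and so
\begin{equation}
1-\nu\simeq6\delta\ . \label{six}
\end{equation}
Integrating \eqref{dmu},
\begin{equation}
\mu-\mu_c\simeq12\,(4-T_c)\,u_c^{11}\,\delta^3\ . \label{ising}
\end{equation}
Thus $\gamma=-\frac13$. Appendix A shows that $M_2>0$ and $M_1\propto\delta^2$, so $\mu-\mu_c\propto M_1^{3/2}$. Both diagnostics give the Ising model. It occupies an open set of couplings, as expected for a fixed point with no relevant singlet operator.

\subsection{Supersymmetric line}
The coefficient in \eqref{ising} vanishes at the corner $T_c=4$, i.e.\ on the line
\begin{equation}
t=4u_c^3\ ,\qquad g=\tfrac{63}{10}u_c^8\ ,\qquad\mu_c=\tfrac{90}{11}u_c^{11}\ . \label{susy}
\end{equation}
There $Q=6$, \eqref{six} still holds, and $T\simeq4-12\delta$, so $P\simeq36\delta$. We obtain
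\begin{equation}
\mu-\mu_c\simeq54\,u_c^{11}\,\delta^4\ .
\end{equation}
Thus $\gamma=-\frac14$ and $\mu-\mu_c\propto M_1^2$, with $M_2>0$. This is the dilute critical point of the $A_3$ model, the tricritical Ising model. Its fermionization is the supersymmetric Gross-Neveu-Yukawa fixed point. In Appendix B we verify directly that $w_1\sim x^{5/4}$ and that both densities are positive.

We can also identify the operator that moves us off the line. For small $\tau=4-T_c>0$ we have $P\simeq6\tau+36\delta$, and
\begin{equation}
\mu-\mu_c\simeq u_c^{11}\left(54\,\delta^4+12\,\tau\,\delta^3\right).
\end{equation}
So $\tau$ scales as $(\mu-\mu_c)^{1/4}$. In $(5,4)$ gravity, a coupling that scales as $\mu^{(9-j)/8}$ belongs to the weight $(j^2-1)/80$. We get $j=7$ and $h=\frac35$, which is the relevant singlet $\phi^2$ of the supersymmetric fixed point.

\subsection{First-order line}
The other corner is the line
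\begin{equation}
t=-2u_c^3\ ,\qquad g=-\tfrac9{10}u_c^8\ ,\qquad\mu_c=-\tfrac9{11}u_c^{11}\ . \label{first}
\end{equation}
Here $Q$ vanishes as well. The first equation of \eqref{eos} gives
\begin{equation}
(u^4Q)^2=u^8+\tfrac85tu^5+t^2u^2+2g\ ,\qquad\frac d{du}(u^4Q)^2=2u(2u^3+t)^2\ .
\end{equation}
Hence $Q=2\sqrt6\,\delta^{3/2}$ and $T+2=6\delta$, both up to relative corrections $O(\delta)$. Using $1-\nu=T+2-Q$ in \eqref{dmu}, we find
\begin{equation}
\xi\equiv\frac{\mu-\mu_c}{72u_c^{11}}=\delta^3\left(1-\sqrt6\,\delta^{1/2}+O(\delta)\right),\qquad
\delta=\xi^{1/3}+\sqrt{\tfrac23}\,\xi^{1/2}+O(\xi^{2/3})\ .
\end{equation}
The singularities of the two phases are present together.

To see the latent heat, note that the Jacobian vanishes on both arcs. At fixed $t$ this gives
\begin{equation}
\frac{\partial\mu_c}{\partial g}=\frac{\mu_v}{g_v}=\begin{cases}2u_c^3&(g>g_*)\ ,\\(T_c-2)\,u_c^3&(g<g_*)\ .\end{cases}
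\end{equation}
The slope is continuous across the supersymmetric line. Across \eqref{first} it jumps by $6u_c^3=3|t|$, so the transition is first order. This completes the derivation of the table.

\subsection{Back to flat space}
On a sphere of area $\mathcal{A}$, the combinations $t\mathcal{A}^{3/11}$ and $g\mathcal{A}^{8/11}$ are finite size scaling variables. We make the standard assumption that the matter theory found at $\mathcal{A}\to\infty$ is the infrared limit of a flat space trajectory in the same plane of couplings (see e.g.\ \cite{Zam05,Kos3}). It concerns the phases and their arrangement, and not the numbers in \eqref{gstar}. With this assumption, the fermionic $(E_6,A_{10})$ model flows to the supersymmetric fixed point. One ratio of the two couplings has to be tuned, as in any flow that ends at a fixed point with one relevant singlet.

Three known flat space results support the assumption here.

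First, on the axis $t=0$ we find the Ising model for $g>0$ and a gap for $g<0$. This agrees with the thermodynamic Bethe ansatz for the coset $(E_8)_2\times(E_8)_1/(E_8)_3$ perturbed by its weight $\frac1{11}$ operator \cite{Rav,K24}.

Second, Appendix B constructs the critical line for all $0\le n<\frac32$. At $n=1$ it is the known flow from the tricritical Ising model to the Ising model \cite{Zam91}.

Third, on a regular lattice the $O(n)$ model with vacancies has an exactly known tricritical point with $c=1-\frac6{m(m+1)}$, where $2\cos\frac\pi{m+1}=\kappa$ and $\kappa-1/\kappa=n$ \cite{GNB,NGB}. At $n=\sqrt2$ this is $c=\frac{21}{22}$, while the ordinary critical point has $c=\frac7{10}$. The transfer matrix studies \cite{GBN,GNB} find that the tricritical point is where the ordinary critical line turns first order, which is the arrangement that we derived.

\subsection{Which candidate?}
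The double braiding relation requires $h_N^{\rm UV}+h_N^{\rm IR}\in\frac12\mathbb{Z}$ for the weight associated with the duality line \cite{NK,K24}. We have $h_N=\frac{31}{16}$, $\frac7{16}$ and $\frac1{16}$ in the $(E_6,A_{10})$, tricritical Ising and Ising models. The flows into the Majorana phase obey the relation, and the flow along the boundary \eqref{susy} of that phase does not. The derivation in \cite{K24} presupposes an interface on which the surviving lines end topologically and give chiral operators, so our flow cannot have an interface of that kind. There is no conflict with anomaly matching, which was checked for this flow in \cite{NK}. We conclude that the relation gives no reason to discard the $(E_6,A_{10})$ model.

Both candidates then have the required flow, and we need other information to choose. At the non-supersymmetric fixed point \cite{FGKT,NK},
\begin{equation}
\gamma_\phi\equiv\Delta_\phi-\frac{d-2}2=\frac{\ep}{14}-\frac{95}{6174}\ep^2+O(\ep^3)
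\end{equation}
is positive for small $\ep$. In two dimensions $\gamma_\phi=\Delta_\phi$, which is negative for the first three models in \eqref{four}. A real and continuous path to any of them must therefore pass through a dimension where $\phi$ has exactly the dimension of a free field. If we assume that this does not happen, the fermionic $(E_6,A_{10})$ model is the only fermionic minimal model with the chiral $\mathbb{Z}_2$ symmetry and two relevant singlets that can be the limit. The flow to the supersymmetric fixed point is not used in this selection. It becomes a prediction, and the prediction is met by \eqref{susy}.

The two-loop series quoted in \cite{NK} point the same way. Evaluating them at $\ep=2$, with no two-dimensional input, we get
\begin{equation}
\begin{array}{c|ccc}
&\Delta_\phi&\Delta_\psi&\Delta_{\phi^2}\\ \hline
\text{two loops}&0.081&0.630&0.387\\
(E_6,A_{10})&0.091&0.591&0.182\\
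(11,4)&-0.455&0.864&-0.545
\end{array}\ .
\end{equation}
For comparison, the same truncation at the supersymmetric fixed point gives $\Delta_\phi=0.224$ against the exact $\frac15$. A truncated series is only evidence, and we do not claim more for it.

\section{Discussions}
We have solved the $(E_6,A_{10})$ minimal model on fluctuating spheres for all values of its two relevant singlet couplings. It is the point where a line of supersymmetric transitions between the free Majorana phase and the gapped phase turns first order. Under the assumption of section 5.5, this supplies the flow that was left open in \cite{NK}, and it removes the argument by which \cite{NK,K24} preferred the $(11,4)$ model. Under the further assumption of section 5.6, the preference is reversed.

We have not proved either assumption, nor the minimality assumed in \cite{NK}. The continuation in $d$ is the most delicate point, since the perturbative fixed point has a negative quartic coupling. The flat space flow can be tested directly. One may apply the truncated conformal space approach with both couplings, or look for $c=\frac{21}{22}$ at the end of the tricritical Ising line in self-dual chains such as that of \cite{RW}, with additional interactions.

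In three dimensions, our result selects the second of the two sets of Pad\'e estimates in \cite{NK}, namely $\Delta_\phi\approx0.56$, $\Delta_\psi\approx1.06$ and $\Delta_{\phi^2}\approx1.04$.

\appendix
\numberwithin{equation}{section}

\section{Branch points}
Write $X=\partial_v$, $Y=\partial_u$ and $Z=\partial_z$, with $\partial_x$ the unit. At $z=0$, \eqref{prep} gives
\begin{equation}
Z^2=2u^6+6u^2v+2u^3Z\ ,\qquad X^2=u^4+v+uZ\ ,\qquad Y=X(Z-2u^3)\ .
\end{equation}
Put $\sigma=\sqrt{3+6\nu}$. The eigenvalues are $Z=u^3(1\pm\sigma)$ and $X^2=\frac16u^4(3\pm\sigma)^2$, and therefore
\begin{equation}
E=x+\tfrac23vX+\tfrac16uY=x+\tfrac1{18}u^4X\,(\sigma\pm3)(2\sigma\mp3)\ .
\end{equation}
The branch points are $x=\pm M_1,\pm M_2$ with
\begin{equation}
M_1=\frac{u^6(3-\sigma)^2(3+2\sigma)}{18\sqrt6}\ ,\qquad M_2=\frac{u^6(3+\sigma)^2(2\sigma-3)}{18\sqrt6}\ .
\end{equation}
The labels are fixed by the order of the zeros. When two branch points whose reflections have a product of order $m$ collide, their distance vanishes with the power $m/2$. The double zero thus belongs to $\alpha_1,\alpha_1'$, which have $m=4$. The simple zero belongs to $\alpha_2,\alpha_2'$, which commute, so nothing happens there.

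The two edges agree at $v=0$, where $\sigma=\sqrt3$. There $M_1$ decreases and $M_2$ increases with $\sigma$, so $(M_1,M_2)$ are local coordinates. The physical region is $|T-1|<\sigma<3$, where $M_1>0$ and $M_1+M_2\propto\sigma^3>0$, so no cuts of non-commuting reflections overlap. On the arc $\nu=1$ we have $\sigma=3$ and $M_2=\sqrt6\,u^6$. Near it, $M_1\propto(1-\nu)^2$.

\section{The critical line for general $n$}
Here we solve \eqref{loop} with $M_1=0$ and $M_2=M$ directly, for $0\le n<\frac32$. Define $0<s_2<s_0<s_1<1$ by
\begin{equation}
2\cos\pi s_0=-n\ ,\qquad2\cos\pi s_1=-\kappa\ ,\qquad2\cos\pi s_2=1/\kappa\ .
\end{equation}
For $n=\sqrt2$, $(s_0,s_1,s_2)=(\frac34,\frac{11}{12},\frac5{12})$. Let
\begin{align}
\Phi_1(s)&=\frac{\Gamma(1-\frac{s-s_0}2)\Gamma(1-\frac{s+s_0}2)}{\Gamma(\frac{s+1}2)\Gamma(\frac{s+2}2)}\prod_{k=1,2}\Gamma(\tfrac{s-s_k}2)\Gamma(\tfrac{s+s_k}2)\ ,\cr
\Phi_2(s)&=-(2\cos\pi s+n)\,\Phi_1(s)=\frac{4\pi^2\prod_{k=1,2}\Gamma(\frac{s-s_k}2)\Gamma(\frac{s+s_k}2)}{\Gamma(\frac{s-s_0}2)\Gamma(\frac{s+s_0}2)\Gamma(\frac{s+1}2)\Gamma(\frac{s+2}2)}\ ,
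\end{align}
and
\begin{equation}
w_i(x)=-\int_C\frac{ds}{2\pi i}\,\frac\pi{\sin\pi s}\left(\frac xM\right)^s\Phi_i(s)\ . \label{MB}
\end{equation}
The contour runs upward. It has the poles of $\Gamma(\frac{s\pm s_k}2)$, $k=1,2$, on its left and all the other poles on its right. The integrand is regular at the negative integers. In the imaginary direction $\Phi_1=O(|s|^{-3/2}e^{-\pi|s|})$ and $\Phi_2=O(|s|^{-3/2})$, so the boundary values on the cuts exist.

\underline{Loop equations}

The first equation of \eqref{loop} holds because $(2\cos\pi s+n)\Phi_1+\Phi_2=0$. The second involves
\begin{equation}
2\cos\pi s\,\Phi_2+\Phi_1=-(2\cos\pi s+\kappa)(2\cos\pi s-1/\kappa)\,\Phi_1\ .
\end{equation}
By the reflection formula, this divided by $\sin\pi s$ is a constant times
\begin{equation}
\frac{\Gamma(1-\frac{s-s_0}2)\Gamma(1-\frac{s+s_0}2)\Gamma(\frac{1-s}2)\Gamma(-\frac s2)}{\prod_{k=1,2}\Gamma(1-\frac{s-s_k}2)\Gamma(1-\frac{s+s_k}2)}\ ,
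\end{equation}
which is regular and $O(|s|^{-3/2})$ to the left of $C$. For $x<-M$ we close the contour to the left and get zero, as required.

\underline{Exponents}

For $|x|<M$ we close the contour of $w_2$ to the right. It meets poles only at integers, so $w_2$ is analytic there. The first non-integer pole of $w_1$ on the right is $s=2-s_0$, so its singular part at the origin is $x^{2-s_0}$. This is the dilute $O(n)$ critical point, with $x^{5/4}$ at $n=\sqrt2$. At large $x$, the poles $s=\pm s_1$ and $\pm s_2$ give terms along $e_+$ and $e_-$ as in \eqref{asym}. At $n=1$ the exponent changes from $\frac45$ at infinity to $\frac43$ at the origin, i.e.\ from $c=\frac7{10}$ to $c=\frac12$.

\underline{Positivity}

The densities are $\rho_i(y)=\int\frac{ds}{2\pi i}(y/M)^s\Phi_i(s)$ along a line $s_1<{\rm Re}\,s<2-s_0$. The factors $\Gamma(b\pm\frac s2)$, and $\Gamma(b+\frac s2)/\Gamma(b'+\frac s2)$ with $b'>b$, are Mellin transforms of non-negative functions by Euler's integrals. Both $\Phi_i$ are products of such factors. In $\Phi_2$ we pair the shifts $-s_1,-s_2,s_2,s_1$ in the numerator with $-s_0,s_0,1,2$ in the denominator. In $\Phi_1$ we pair $-s_1,-s_2$ with $1,2$. The densities are thus multiplicative convolutions of non-negative functions, and they are positive on their supports.

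\underline{Comparison with the equation of state}

Replace $\Phi_i$ by $\Phi_i/(s_0-s)$, keeping the new pole to the right of $C$. The same argument shows that this is again a solution. It has $w_1\sim x^{s_0}$ at the origin and $\rho_2\sim(y-M)^{3/2}$ at the edge, so the dense singularity and the pure gravity singularity coexist. If we normalize the two solutions to the same coefficient of $x^{s_1}$, their coefficients of $x^s$ are in the ratio $(s_0-s)/(s_0-s_1)$. For $n=\sqrt2$ and $s=\frac5{12},-\frac5{12},-\frac{11}{12}$, this gives
\begin{equation}
-2\ ,\qquad-7\ ,\qquad-10\ .
\end{equation}
These are exactly the ratios of $t$, $g$ and $\mu_c$ between \eqref{susy} and \eqref{first} at the same $u_c$, and hence the same $M$. No property of $F_4$ was used in this appendix, so the agreement is an independent check of \eqref{eos}.

\end{document}
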